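\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ord}{{\cal O}}
\newcommand{\Br}{{\rm Br}}

\begin{document}

\begin{center}
{\Large Non-Leptonic Heavy Hadron Decays --\\[2mm]
$U$-Spin Sum Rules to All Orders}\\[4mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{quotation}
Linear $U$-spin sum rules for decay rates and direct CP asymmetries are
derived in closed form, to all orders in the symmetry-breaking parameter
$\eps$ and including phase-space effects. For any number of irreducible
multiplets, the best rate sum rule is broken exactly at order
$\eps^{2U_{\max}}$, where $U_{\max}$ is the largest $U$-spin involved. The
sum rules are proved to be complete if at most two multiplets are larger than
doublets. For beauty decays into decuplet baryons, they give relations among
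CP asymmetries which are broken only at $\Ord(\eps^2)$ or $\Ord(\eps^3)$.
For mesonic final states, the known relations already have the highest
possible order.
\end{quotation}

\section{Motivation}

Flavour symmetries constrain non-leptonic decays without any assumption about
factorization. Their main limitation is the size of the symmetry breaking,
$\eps\sim(m_s-m_d)/\Lambda_{\rm QCD}\sim 0.2$--$0.3$ in the case of $U$-spin.
One therefore looks for combinations of observables in which low powers of
$\eps$ cancel. The status report \cite{Feldmann} features two examples. One
relates the CP asymmetries in $B_d\to K^+\pi^-$ and $B_s\to K^-\pi^+$ and is
broken at $\Ord(\eps)$ \cite{Gronau,GLR}. The other relates four
$D^0\to P^+V^-$ decays and is broken at $\Ord(\eps^2)$ \cite{GR}.

Sum rules for \emph{amplitudes} have since been classified to all orders
\cite{GGS,GS24}. For \emph{observables}, the present situation is the
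following.
\begin{itemize}
\item Ref.~\cite{GGPS} combines Shmushkevich's method \cite{Shmushkevich}
 with the $d\leftrightarrow s$ reflection. This gives rate sum rules broken
 at $\Ord(\eps^2)$, among them a master sum rule for all charm decays.
 Relations of the same accuracy for charmed baryons are listed in \cite{WW}.
\item The program of \cite{FlaSR} generates higher-order relations among
 squared amplitudes, one system at a time. Its authors leave open what the
 full set of such relations is. They also conjecture that the relations carry
 over to rates at every order.
\item General $U$-spin relations among CP asymmetries are known in the
 symmetry limit \cite{Gronau,Geng}. None survives first-order breaking in
 $B\to PP,PV$ \cite{GLR} or in the three-body charmed-baryon decays of
 \cite{GS18}.
\end{itemize}
In this article I give a closed formula for sum rules at every order
(Theorem~\ref{th:rules}) and prove the conjecture on rates
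(Theorem~\ref{th:rates}). I then determine the highest attainable order
(Theorem~\ref{th:ceiling}), and show that the formula is complete for two
arbitrary multiplets and any number of doublets (Theorem~\ref{th:complete}).
Applications, including CP sum rules beyond the symmetry limit, follow in
Section~\ref{sec:app}.

\section{Sum Rules to All Orders}

\subsubsection*{The Spurion Expansion}

Consider a set of decays related by $U$-spin. The hadrons and the weak
Hamiltonian belong to multiplets $V_{j_i}$ of spin $j_i$. After conjugating
the incoming multiplets, a channel is a list $m=(m_1,m_2,\ldots)$ with
$\sum_i m_i=0$. With CKM factors removed, the amplitudes $A(m)$ are the
components of a vector of weight $U_3=0$ in $V=\bigotimes_i V_{j_i}$.
Identical multiplets are distinguished by their momenta.

The mass spurion is the zero component of a triplet, and its $n$-th power
contains the spins $n,n-2,\ldots$ Therefore \cite{GR,GGS}
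\begin{equation}
 A=\sum_{n\ge0}\eps^nA_n\,,\qquad A_n\in E_n\,,
 \label{spurion}
\end{equation}
where $E_n=E_n(V)$ is spanned by the weight-zero vectors of total spin
$n,n-2,\ldots$ These spaces have real bases. The $\eps^n$ term of
$|A(m)|^2$ lies in
\begin{equation}
 R_n={\rm span}\,\{\,A(m)B(m):\ A\in E_{n'},\ B\in E_{n-n'},\
 0\le n'\le n\,\}\,.
\end{equation}

A set of real coefficients $w(m)$ is a \emph{sum rule through order $n$} if
\begin{equation}
 \sum_m w(m)\,|A(m)|^2=\Ord(\eps^{n+1})
 \label{def}
\end{equation}
for every amplitude of the form (\ref{spurion}). By polarization, this is
equivalent to $w\perp R_0,\ldots,R_n$. The same condition is necessary and
sufficient for ${\rm Re}\,[AB^*]$ or ${\rm Im}\,[AB^*]$, where $A$ and $B$
are two independent amplitudes of the form (\ref{spurion}). As usual, the
reduced matrix elements are treated as free parameters. All statements below
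on the absence of sum rules refer to this definition.

A rotation by $\pi$ about the 2-axis multiplies a weight-zero state of spin
$s$ by $(-1)^s$. Hence the functions in $R_n$ have parity $(-1)^n$ under
$m\to-m$. In particular, every odd $w$ is a sum rule through order zero.
Three further facts will be used repeatedly.

\begin{lemma}\label{lem:cg}
(i) Multiplication by $m_i$ changes the total spin by at most one unit, and
maps $E_n$ into $E_{n+1}$.

(ii) For any representation $V$, the components along $|1,0\rangle$ of the
vectors in $E_n(V\otimes V_1)$ fill exactly $E_{n+1}(V)$.

(iii) At weight $\mu$, the state of lowest spin, $\max(|\mu|,|j-j'|)$, in
$V_j\otimes V_{j'}$ has a non-zero component along every product state of
that weight.
\end{lemma}

\begin{proof}
The coefficient $\langle s,0;1,0|s',0\rangle$ is non-zero exactly for
$s'=s\pm1$. Since $m_i$ is the zero component of a vector operator, (i)
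follows from the Wigner--Eckart theorem. The same coefficient gives one
inclusion in (ii). For the other, couple a spin-$s$ vector of $E_{n+1}(V)$
with the triplet to spin $s-1$, or to spin 1 if $s=0$ (in which case $n$ is
odd). In (iii), either the state has extreme weight, or one of the three
spins is the sum of the other two. In both cases Racah's formula for the
coefficients reduces to a single non-zero term.
\end{proof}

\subsubsection*{Multipole Sum Rules}

For a multiplet of spin $j$, let $t_k(m)$, $k=0,\ldots,2j$, be the
polynomials of degree $k$ which are orthogonal with unit weight on
$m=-j,\ldots,j$. They have parity $(-1)^k$. Up to normalization, $t_0=1$,
$t_1=m$, and
\begin{eqnarray}
 j=1:&& t_2=(1,-2,1)\,,\nonumber\\
 j=3/2:&& t_2=(1,-1,-1,1)\,,\qquad t_3=(1,-3,3,-1)\,.
\end{eqnarray}
For a list $k=(k_1,k_2,\ldots)$ with $0\le k_i\le 2j_i$, define
\begin{equation}
 T_k(m)=\prod_i t_{k_i}(m_i)\,,\qquad
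 \nu(k)=2\max_i k_i-\sum_i k_i\,.
\end{equation}
Thus $\nu$ is the amount by which the largest $k_i$ exceeds the sum of the
others, and $T_k$ has parity $(-1)^\nu$.

\begin{theorem}\label{th:rules}
For arbitrary multiplets and every $k$ with $\nu(k)>0$,
\begin{equation}
 \sum_m T_k(m)\,|A(m)|^2=\Ord\big(\eps^{\nu(k)}\big)\,.
 \label{multipole}
\end{equation}
\end{theorem}

\begin{proof}
The operators on $V_j$ decompose into tensors of rank $0,\ldots,2j$, each
occurring once. The diagonal operators are spanned by their zero components.
A polynomial of degree $\le k$ in $U_3$ contains only ranks $\le k$. By
counting dimensions, these polynomials span the zero components of all ranks
$\le k$. Different ranks are orthogonal under the trace, so $t_k(U_3)$ has
rank exactly $k$.

By the triangle inequality, the product $T_k$ then contains only ranks
$\ge\nu(k)$. Its matrix elements between states of spins $s$ and $s'$ vanish
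if $s+s'<\nu(k)$. Hence $T_k\perp R_n$ for $n<\nu(k)$.
\end{proof}

The tool used here is the multipole expansion of a density matrix
\cite{Fano}. If only one $k_i$ is non-zero, the other multiplets are summed
over and need not be irreducible. In that case (\ref{multipole}) reproduces
Shmushkevich's relations at $\eps=0$. For even $k_i$, their validity up to
$\Ord(\eps^2)$ corrections is the result of \cite{GGPS}. The case $k_i=3$
is the analogue of Okubo's second-order mass formula for the decuplet
\cite{Okubo}.

\subsubsection*{From Squared Amplitudes to Rates}

The phase space depends on the channel through the hadron masses. I assume
that all channels are open, and that (\ref{spurion}) holds at fixed
three-momenta, with coefficients smooth enough to be expanded under the
phase-space integral.

\begin{theorem}\label{th:rates}
Under these assumptions, every sum rule through order $n$ also holds through
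order $n$ for the integrated CKM-free rates $\hat\Gamma(m)$, with the same
coefficients.
\end{theorem}

\begin{proof}
Use the rescaling of \cite{RAMBO}. In the rest frame of the decaying hadron,
write $\vec p_a=\xi\,\vec x_a$ with $\sum_a\vec x_a=0$ and
$\sum_a|\vec x_a|=1$. The domain of $x$ does not depend on the masses. Energy
conservation, $\sum_a(M_a^2+\xi^2\vec x_a^{\,2})^{1/2}=M_0$, fixes $\xi>0$
as an analytic function of the masses. The Jacobian $\rho>0$, which includes
the factor $1/2M_0$, is analytic as well. We have
\begin{equation}
 \hat\Gamma(m)=\int dx\,|\tilde A(m;x)|^2\,,\qquad
 \tilde A(m;x)=\sqrt{\rho}\;A(m;\xi\vec x_a)\,.
\end{equation}
The $\eps^n$ term of the mass operator of multiplet $i$ contains the ranks
$n,n-2,\ldots$ It is therefore a combination of
$m_i^n,m_i^{n-2},\ldots$, and maps $E_{n'}$ into $E_{n'+n}$ by
Lemma~\ref{lem:cg}(i). Momentum derivatives of $A_{n'}$ stay in $E_{n'}$.
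Taylor expansion in the mass shifts now shows that $\tilde A$ has the form
(\ref{spurion}) for every $x$. Apply (\ref{def}) to $\tilde A$ and integrate
over $x$.
\end{proof}

This is the statement conjectured in \cite{FlaSR}. The case $n=1$ was
established in \cite{GGPS}.

\section{Limits on the Accuracy}

\subsubsection*{The Highest Attainable Order}

The best amplitude sum rule is broken at order $\sum_i j_i$, which grows with
the number of final-state particles \cite{GGS}. Rates do not share this
property.

\begin{theorem}\label{th:ceiling}
Consider any number of irreducible multiplets, and let $N=2\max_i j_i$.
There is no non-zero sum rule through order $N$.
\end{theorem}

The bound is sharp. For a multiplet with $2j_i=N\ge1$, the values of
$t_N(m_i)$ are alternating binomial coefficients and do not vanish. By
Theorem~\ref{th:rules} they form a sum rule through order $N-1$.

\begin{proof}
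Let $\varphi(\mu)=\max(2|\mu|-1,0)$. This is the number of points of
$\mu+\mathbb Z$ strictly between $-|\mu|$ and $|\mu|$. I prove the following
claim, whose case $\mu=0$ is the theorem.

\emph{If all $2j_i\le N$, the products $A(m)B(m)$ of weight-$\mu$ vectors
with spins $s+s'\le N+\varphi(\mu)$ span all functions on the set
$\sum_i m_i=\mu$.}

The claim is trivial if there are no multiplets. For the induction step write
$V=V'\otimes V_j$. By reflection we may take $\mu\ge0$. The weight $\kappa$
in $V'$ lies in $[\mu-j,\mu+j]$. Proceed by increasing $|\kappa|$, and
suppose that all functions supported on weights
$|\tilde\kappa|<|\kappa|$ have been obtained.

By the claim for $V'$, it suffices to obtain, at weight $\kappa$, the product
of two vectors $v,v'\in V'$ with spins $\sigma\le\sigma'$ and
$\sigma+\sigma'\le N+\varphi(\kappa)$. Couple the multiplets generated by
$v$ and $v'$ with $V_j$ to the lowest spins available at weight $\mu$,
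\begin{equation}
 s_0=\max(\mu,|\sigma-j|)\,,\qquad s_0'=\max(\mu,|\sigma'-j|)\,,
\end{equation}
and call the resulting vectors $A$ and $B$. By Lemma~\ref{lem:cg}(iii), the
part of $AB$ at weight $\kappa$ is a non-zero multiple of $vv'$.

The vector $A$ is supported on $\sigma+j-s_0+1$ values of $\tilde\kappa$. Let
$I$ be the number of those with $|\tilde\kappa|<|\kappa|$. Multiply $A$ by
the polynomial in $\tilde\kappa$ whose roots are all the remaining values
except $\kappa$. Its degree is $\sigma+j-s_0-I$. The product with $B$ is now
a non-zero multiple of $vv'$, plus a function that has already been obtained.
By Lemma~\ref{lem:cg}(i), it is a sum of products with
\begin{equation}
 s+s'\le\sigma+j-I+s_0'\,.
 \label{cost}
\end{equation}
There are three cases.
\begin{itemize}
\item If $s_0'=\sigma'-j$, the right-hand side of (\ref{cost}) is at most
 $N+\varphi(\kappa)-I$. The difference $\varphi(\kappa)-I$ counts weights
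 with $|\tilde\kappa|<|\kappa|$ outside $[\mu-j,\mu+j]$. Since
 $|\kappa|\le\mu+j$, these obey $-\mu-j<\tilde\kappa<\mu-j$. There are at
 most $\varphi(\mu)$ of them.
\item If $s_0'=j-\sigma'$, it is at most $2j\le N$.
\item Otherwise $s_0'=\mu>\sigma'-j$. Then $\sigma\le\sigma'\le\mu+j-1$, and
 the right-hand side is at most $2j+2\mu-1$.
\end{itemize}
In each case $s+s'\le N+\varphi(\mu)$.
\end{proof}

\subsubsection*{The Complete Set of Sum Rules}

\begin{theorem}\label{th:complete}
Consider two multiplets of arbitrary spins $j_1\ge j_2\ge0$ and any number
$r$ of doublets. For $n\ge1$, the sum rules through order $n$ are exactly the
linear combinations of the $T_k$ with $\nu(k)>n$. For $n=0$ one has to add
the odd functions.
\end{theorem}

For $j_i\le3/2$ the result is spelled out in Table~\ref{tab}.

\begin{table}[t]
\begin{center}
\begin{tabular}{c|l|l}
broken at & coefficients $w(m)$ & requires\\ \hline
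$\Ord(\eps)$ & any other odd function & \\
$\Ord(\eps^2)$ & $t_2(m_i)$ & $j_i=1$ or $3/2$\\
$\Ord(\eps^2)$ & $t_3(m_i)\,m_{i'}$, \ $i'\ne i$ & $j_i=3/2$\\
$\Ord(\eps^3)$ & $t_3(m_i)$ & $j_i=3/2$\\
$\Ord(\eps^4)$ or higher & none &
\end{tabular}
\end{center}
\caption{A spanning set of sum rules for $j_i\le3/2$, with at most two
multiplets larger than doublets. The last line holds without that
restriction.\label{tab}}
\end{table}

The proof starts with the two large multiplets. Consider functions of all
pairs $(m_1,m_2)$, put $M=m_1+m_2$, and define
\begin{equation}
 P_n={\rm span}\,\{\,t_{k_1}(m_1)\,t_{k_2}(m_2):\ |k_1-k_2|\le n,\ \
 k_1+k_2\equiv n \ ({\rm mod}\ 2)\,\}\,.
\end{equation}
For $l\ge0$ with $j_1+j_2-l$ an integer, let $R_n^{(l)}$ be the space $R_n$
of the three multiplets $(j_1,j_2,l)$. Its elements can be viewed as
functions of $(m_1,m_2)$ which vanish for $|M|>l$. Parity and
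Theorem~\ref{th:rules} with $k_3=0$ give $R_n^{(l)}\subset P_n$.

\begin{lemma}\label{lem:two}
A function in $P_n$ which vanishes for $|M|>L$ belongs to
$\sum_{l\le L}R_n^{(l)}$.
\end{lemma}

\begin{proof}
I construct a suitable basis of $P_n$. Let $N_i=2j_i$ and $l_0=j_1-j_2$. For
each $l\le j_1+j_2$ put $u=\max(l_0-l,0)$. Couple $j_1$ and $j_2$ to spin
$l+u$, and couple the result with $l$ to total spin $u$ and weight zero. This
defines $A^{(l)}\in E_u$. By Lemma~\ref{lem:cg}(iii), $A^{(l)}$ has no zero
on the line $M=l$, which consists of $\min(N_2,j_1+j_2-l)+1$ points. Now set
\begin{equation}
 g_{l,a}=\big(A^{(l)}\big)^2\,m_1^a\,M^\eta\,,\qquad
 \eta\in\{0,1\}\,,\quad a+\eta\equiv n\ ({\rm mod}\ 2)\,,
\end{equation}
for all $(l,a)$ which obey
\begin{equation}
 0\le a\le\min(N_2,\,j_1+j_2-l)\,,\qquad a+2u\le n\,,\qquad
 \eta=0\ \mbox{ if }\ l=0\,.
 \label{range}
\end{equation}
Then $2u+a+\eta\le n$, and $g_{l,a}\in R_n^{(l)}$ by Lemma~\ref{lem:cg}(i).

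Take a non-trivial combination of the $g_{l,a}$, and let $l$ be the largest
value that occurs. On the line $M=l$ the combination equals $(A^{(l)})^2$
times a non-zero polynomial in $m_1$, whose degree is smaller than the number
of points. It cannot vanish on the whole line. So the $g_{l,a}$ are linearly
independent, and a combination which vanishes for $|M|>L$ contains only
$l\le L$.

It remains to show that their number equals $\dim P_n$. Fix $a$ with
$0\le a\le\min(N_2,n)$.
\begin{itemize}
\item For $l\le l_0$ put $e=2u+\eta$. The conditions (\ref{range}) become
 $0\le e\le N_1-N_2$, $a+e\le n$ and $a+e\equiv n$ (mod 2). The map
 $(k_1,k_2)=(N_2+e,N_2-a)$ is a bijection from these $(a,e)$ to the index
 pairs of $P_n$ with $k_1\ge N_2$.
\item There are $N_2-a$ allowed values $l>l_0$. On the other hand, the number
 of index pairs with $k_1<N_2$ and $k_1-k_2=d$ is $\max(N_2-a,0)$, where
 $a=d$ for $d\ge0$ and $a=|d|-1$ for $d<0$. As $d$ runs through
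 $n,n-2,\ldots,-n$, this $a$ takes each of the values $0,\ldots,n$ once.
\end{itemize}
The two counts agree, so the $g_{l,a}$ form a basis of $P_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:complete}]
Let $Q_n$ be the space of functions of the channel which have parity $(-1)^n$
and are orthogonal to all $T_k$ with $\nu(k)>n$. Theorem~\ref{th:rules} gives
$R_n\subset Q_n$. It suffices to prove $Q_n=R_n$ for all $n$. Indeed, the
theorem then follows by taking orthogonal complements of $R_n$ and $R_{n-1}$
in their parity sectors, since a $T_k$ of parity $(-1)^{n-1}$ with $\nu>n-1$
has $\nu>n$.

Use induction on $r$, for all $n$ at once. Both $Q_n$ and $R_n$ are invariant
under permutations of the doublets. If a permutation $\pi$ is written as a
product of transpositions, $1-\pi$ telescopes into terms $(1-\tau)\pi'$,
where $\tau$ is a transposition and $\pi'$ a permutation. Averaging over
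$\pi$, every element of $Q_n$ is the sum of a totally symmetric element of
$Q_n$ and of elements which are antisymmetric in one pair. It is enough to
treat these two types.

\emph{Antisymmetric case.} Let $F\in Q_n$ be antisymmetric in the doublets
$i$ and $i'$. Then $F=(m_i-m_{i'})F'$, where $F'$ is a function of parity
$(-1)^{n+1}$ on the channels of the system without this pair. For a list $k'$
of the smaller system, $\sum T_{k'}F'$ is proportional to
$\sum m_i\,T_{k'}F$. The extra factor $t_1(m_i)$ lowers $\nu$ by at most one.
Hence $F'\in Q_{n+1}$, which equals $R_{n+1}$ by induction.

So $F'$ is a sum of products $AB$ with $A\in E_{n'+1}$, $B\in E_{n-n'}$ and
$0\le n'\le n$. Put the pair into its triplet state and use
Lemma~\ref{lem:cg}(ii) to find $\hat A\in E_{n'}$ whose $|1,0\rangle$
component is $A$. Let $\hat B\in E_{n-n'}$ be $B$ times the singlet state of
the pair. Then $\hat A\hat B=\frac12(m_i-m_{i'})AB$, and so $F\in R_n$.

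\emph{Symmetric case.} This case includes $r=0$ and $r=1$. A symmetric
$F\in Q_n$ is determined by its sum $g(m_1,m_2)$ over the doublet labels. The
conditions with $k=(k_1,k_2,0,\ldots,0)$ show that $g\in P_n$, and $g$
vanishes for $|M|>r/2$. By Lemma~\ref{lem:two}, $g=\sum_{l\le r/2}g_l$ with
$g_l\in R_n^{(l)}$.

Each of these $V_l$ embeds isometrically into the product of the $r$
doublets. The embedding turns $g_l$ into an element of $R_n$ whose sum over
the doublet labels is $g_l$. Adding these elements and symmetrizing gives a
symmetric element of $R_n$ with the same sum $g$ as $F$. It is therefore
equal to $F$.
\end{proof}

\subsubsection*{Mixed Neutral States}

The neutral members of a meson nonet or of the baryon octet form a triplet
plus singlets. The physical states $h$ with $U_3=0$, such as
$(\pi^0,\eta,\eta')$, $(\rho^0,\omega,\phi)$ or $(\Lambda,\Sigma^0)$, are
mixtures. I treat their overlaps $e_h\ne0$ with $|1,0\rangle$ as fixed real
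numbers, and take neutral kaons in the flavour basis. Measuring the states
$h$ separately might be expected to give additional higher-order relations.
In the absence of quartets it does not.

\begin{corollary}
Consider any number of doublets and mixed neutral multiplets, and at most two
unmixed triplets. The sum rules through first order are spanned by the
$t_2(m_i)$ of the unmixed triplets. There is no non-zero sum rule through
second order.
\end{corollary}

\begin{proof}
The $t_2(m_i)$ are sum rules by Theorem~\ref{th:rules}. For the converse, use
induction on the number of mixed multiplets, starting from
Theorem~\ref{th:complete}. Let $w$ hold through first order, and pick a mixed
multiplet. Consider the interference between its triplet part and a singlet
with components $f_h$. By Lemma~\ref{lem:cg}(ii), the function
$\sum_h e_hf_h\,w(h,\ldots)$ is orthogonal to $R_1$ and to $R_2\supset R_0$
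of the remaining multiplets. It vanishes by the induction hypothesis.

This holds for every $f\perp e$, so $w$ does not depend on $h$. Thus $w$
depends only on the $U_3$ of each mixed multiplet. Keeping the triplet and
one singlet, each mixed multiplet can now be replaced by a pair of doublets,
and Theorem~\ref{th:complete} gives both statements.
\end{proof}

\section{Charm and Beauty Decays}
\label{sec:app}

Among the ground-state hadrons, unmixed multiplets larger than doublets occur
only for decuplet and heavy sextet baryons. The decuplet contains the triplet
$(\Delta^0,\Sigma^{*0},\Xi^{*0})$ and the quartet
$(\Delta^-,\Sigma^{*-},\Xi^{*-},\Omega^-)$. Resonances are treated in the
narrow-width approximation.

\subsubsection*{Charm Decay Rates}

If $V_{cb}^*V_{ub}$ is neglected, the Hamiltonian is a triplet. Let
$t=\tan^2\theta_C$. The CKM-free rates for Cabibbo-favoured, singly
suppressed and doubly suppressed decays are then proportional to $\Gamma$,
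$\Gamma/2t$ and $\Gamma/t^2$. The factor 2 comes from normalizing the
$U_3=0$ operator.

The rule $t_2$ for the Hamiltonian is the master sum rule of \cite{GGPS}. For
$D^0\to P^+V^-$ it is equivalent, up to $\Ord(\eps^2)$, to the relation of
\cite{GR} quoted in \cite{Feldmann}. By the Corollary, it is the \emph{only}
linear $U$-spin relation beyond the symmetry limit for $D$ decays into any
number of mesons. The same is true for decays of antitriplet charmed baryons
into an octet baryon and mesons.

A quartet in the final state gains one order. For example, $t_3$ gives
\begin{eqnarray}
 &&\Br(\Xi_c^0\to\Omega^-K^+)-3\,\Br(\Xi_c^0\to\Xi^{*-}\pi^+)\nonumber\\
 &&\quad=\ \frac{3}{2t}\left[\Br(\Xi_c^0\to\Xi^{*-}K^+)
   -\Br(\Xi_c^0\to\Sigma^{*-}\pi^+)\right]\nonumber\\
 &&\qquad+\ \frac1{t^2}\left[\Br(\Xi_c^0\to\Delta^-\pi^+)
   -3\,\Br(\Xi_c^0\to\Sigma^{*-}K^+)\right]+\Ord(\eps^3)\,.
\end{eqnarray}
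The relations for these six channels in \cite{WW} are broken at
$\Ord(\eps^2)$. By Theorem~\ref{th:rates} no phase-space correction is needed
at the stated order, and by Theorem~\ref{th:complete} there is no other
linear relation of this accuracy.

\subsubsection*{CP Asymmetries in Beauty Decays}

In the Standard Model, the amplitude of a charmless $b\to q$ transition
$(q=d,s)$ is $\lambda_u^{(q)}A^u+\lambda_c^{(q)}A^c$, with
$\lambda_p^{(q)}=V_{pb}V_{pq}^*$. Both $A^u$ and $A^c$ are matrix elements of
$U$-spin doublets, also when electroweak penguins are included. The CP-odd
rate difference is
\begin{equation}
 \delta\equiv\Gamma-\bar\Gamma
 =-4\,{\rm Im}\big[\lambda_u^{(q)}\lambda_c^{(q)*}\big]
 \int dx\ {\rm Im}\big[\tilde A^u\tilde A^{c*}\big]\,,
\end{equation}
summed over polarizations. By CKM unitarity the prefactor has equal size and
opposite sign for $q=d$ and $q=s$ \cite{Gronau}. Let $\zeta(m)=+1$ for
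$b\to d$ and $\zeta(m)=-1$ for $b\to s$. The quantities $\zeta\delta$ then
obey exactly the same sum rules as CKM-free rates,
\begin{equation}
 \sum_m T_k(m)\,\zeta(m)\,\delta(m)=\Ord\big(\eps^{\nu(k)}\big)\,.
\end{equation}
This has three consequences.
\begin{itemize}
\item For $B$ decays into any number of mesons and octet baryons there is no
 unmixed triplet. By the Corollary, no linear $U$-spin relation among the
 $\delta$ survives first-order breaking. This extends the negative $U$-spin
 result of \cite{GLR} from two-body decays to all multiplicities.

\item A neutral decuplet baryon removes the obstruction. For two-body $B^-$
 decays, $t_2$ gives
 \begin{equation}
 \delta[\Delta^0\bar p]+2\,\delta[\Sigma^{*0}\bar p]
 -2\,\delta[\Sigma^{*0}\bar\Sigma^-]-\delta[\Xi^{*0}\bar\Sigma^-]
 =\Ord(\eps^2)\,,
 \label{cp2}
 \end{equation}
 where $\bar\Sigma^-$ is the antiparticle of the $\Sigma^+$.

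\item With the quartet, second-order breaking cancels as well. For three-body
 $\Xi_b^-$ decays, $t_3$ gives
 \begin{eqnarray}
 &&\delta[\Delta^-\pi^+K^-]+\delta[\Omega^-K^+\pi^-]
 +3\,\delta[\Sigma^{*-}\pi^+K^-]+3\,\delta[\Xi^{*-}K^+\pi^-]\nonumber\\
 &&\qquad-\ 3\sum_{h=\pi,K}\left(\delta[\Sigma^{*-}h^+h^-]
 +\delta[\Xi^{*-}h^+h^-]\right)=\Ord(\eps^3)\,.
 \label{cp3}
 \end{eqnarray}
\end{itemize}
The eight channels in (\ref{cp3}) form four $d\leftrightarrow s$ pairs. The
sum within each pair is $\Ord(\eps)$, as for $B_d\to K^+\pi^-$ and
$B_s\to K^-\pi^+$. Equation~(\ref{cp3}) ties these four violations together
and gains two powers of $\eps$. In both (\ref{cp2}) and (\ref{cp3}) all
channels share one initial state, so $\delta$ may be replaced by the product
of the CP-averaged branching ratio and the CP asymmetry.

Flavour-symmetry analyses of beauty decays into decuplet baryons can be found
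in \cite{Chua,RSD}. I am not aware of earlier $U$-spin relations among CP
asymmetries with the accuracy of (\ref{cp2}) or (\ref{cp3}).

\subsubsection*{CP Asymmetries in Charm Decays}

In singly Cabibbo-suppressed decays, $\delta$ is proportional to
${\rm Im}\,[A^{(1)}A^{(0)*}]$ with a common CKM factor. Here $A^{(1)}$ comes
from the zero component of the triplet Hamiltonian, and $A^{(0)}$ from the
singlet which multiplies $V_{cb}^*V_{ub}$. Let $V$ now contain the hadrons
only. By Lemma~\ref{lem:cg}(ii), the $\eps^n$ term of $A^{(1)}$ is an
arbitrary element of $E_{n+1}(V)$. The $\eps^n$ terms of $\delta$ therefore
span $R_{n+1}$.

For $n\ge1$, a CP sum rule through order $n$ is thus the same as a sum rule
through order $n+1$ for the hadronic multiplets. By the Corollary there is
none for decays into mesons and octet baryons, which extends the result of
\cite{GS18} to all multiplicities. With a quartet, and all channels open, one
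has $\sum_m t_3(m_i)\,\delta(m)=\Ord(\eps^2)$.

\section{Summary/Outlook}

The accuracy of linear $U$-spin relations among observables is set by the
largest multiplet involved, and does not grow with the number of particles.
\begin{itemize}
\item The multipole formula (\ref{multipole}) gives sum rules at every order
 for arbitrary multiplets. They hold for integrated rates, and in beauty
 decays also for CP-odd rate differences.
\item The best rate sum rule is broken at order $\eps^{2U_{\max}}$. With at
 most two multiplets larger than doublets, the multipole and reflection rules
 are complete.
\item Decuplet baryons allow tests of Standard Model CP violation in which
 first-order, or first- and second-order, $U$-spin breaking cancels.
\end{itemize}
I have not proved completeness below the highest order for three or more
multiplets larger than doublets. The negative results concern linear $U$-spin
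relations with constant coefficients. They do not exclude relations that use
further input, such as isospin, or Bose symmetry in two-body decays into a
single multiplet. Finally, power counting does not fix the numerical size of
the remainders, which may be enhanced near thresholds. Measurements of the
decuplet modes above are needed to determine it.

\end{document}
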